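# A short proof of the resolvent index formula for modular spectral triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rennie and Senior proved that the resolvent cocycle of a finitely summable, weakly smooth modular spectral triple computes the equivariant index pairing. We give a short proof in both parities that needs no smoothness. It does not assume the local index formula, the JLO index theorem or any integral formula for spectral flow. We also recover their local formula for the Podleś sphere.

## 1. Introduction

### 1.1 The theorem

Let $\phi$ be a faithful normal strictly semifinite weight on a von Neumann algebra $\mathcal N\subset B(\mathcal H)$, with periodic modular group $\sigma_t$ and fixed point algebra $\mathcal M$. Let $\mathfrak m=\operatorname{Dom}\phi$ be the span of the positive elements of finite weight. "Analytic" means entire analytic for $\sigma_t$. Put
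$$\sigma=\sigma_i,\qquad \|A\|_\sigma=\max_{k=0,\pm1}\|\sigma^k A\|.$$

We use only the following properties of a modular spectral triple $(\mathcal A,\mathcal H,D)$ of dimension $p\ge1$.

- $\mathcal A\subset\mathcal N$ is a unital $*$-algebra of analytic elements, preserved by $\sigma_t$ and by the twist $\sigma$.
- $D$ is self-adjoint and affiliated with $\mathcal M$. Each $a\in\mathcal A$ preserves $\operatorname{dom}D$, and $da=[D,a]$ is bounded.
- With $\Lambda=(1+D^2)^{1/2}$, we have $\phi(\Lambda^{-\beta})<\infty$ for all $\beta>p$.
- In the even case a grading $\gamma\in\mathcal M$ commutes with $\mathcal A$ and anticommutes with $D$. In the odd case we set $\gamma=1$.

Let $R=(\lambda-1-s^2-D^2)^{-1}$. Let $\ell$ be a vertical line in $0<\Re\lambda<\frac12$, oriented downwards. For $m$ of the parity of the triple, the *resolvent cocycle* is
$$\Phi^r_m(a_0,\dots,a_m)=\frac{2(-1)^m\kappa}{\Gamma(\frac{m+1}2)}\int_0^\infty s^m\,\phi\Big(\frac1{2\pi i}\int_\ell\lambda^{-z}\,\gamma a_0R\,da_1R\cdots da_mR\,d\lambda\Big)ds. \tag{1}$$
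Here and throughout $z=r+p/2$. The constant $\kappa$ is $\sqrt{2\pi i}$ in the odd case and $\sqrt\pi$ in the even case. On normalised cochains the twisted coboundaries are
$$b^\sigma\psi(a_0,\dots,a_m)=\sum_{j<m}(-1)^j\psi(\dots,a_ja_{j+1},\dots)+(-1)^m\psi(\sigma(a_m)a_0,a_1,\dots,a_{m-1}),$$
$$B^\sigma\psi(a_0,\dots,a_m)=\sum_{j=0}^m(-1)^{mj}\psi(1,\sigma a_{m-j+1},\dots,\sigma a_m,a_0,\dots,a_{m-j}).$$

Let $V$ be a unitary representation of the circle on $\mathbb C^n$, and put $G=\operatorname{Tr}(V_{-i}\,\cdot)$. The weight $\phi\otimes G$ restricts to a faithful normal semifinite trace $\tau$ on its centraliser $\mathcal R=M_n(\mathcal N)^{\sigma_t\otimes\operatorname{Ad}V_t}$. We write $D$ for $D\otimes1$.

Let $x\in M_n(\mathcal A)\cap\mathcal R$ be a unitary $u$ in the odd case, or a projection $P$ in the even case. Its index and Chern character are
$$\operatorname{ind}u=\operatorname{sf}_\tau(D,u^*Du),\qquad \mathrm{Ch}_{2k+1}(u)=(-1)^kk!\,(u^*\otimes u)^{\otimes(k+1)},$$
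$$\operatorname{ind}P=\operatorname{Index}_\tau(PD_+P),\qquad \mathrm{Ch}_0(P)=P,\qquad \mathrm{Ch}_{2k}(P)=(-1)^k\tfrac{(2k)!}{k!}(P-\tfrac12)\otimes P^{\otimes2k}\quad(k\ge1).$$
The chain $\mathrm{Ch}_m[x,V]$ over $\mathcal A$ is the image of $\mathrm{Ch}_m(x)$ under $\bigotimes_j(a_j\otimes T_j)\mapsto G(T_0\cdots T_m)\bigotimes_ja_j$.

Finally, let $M=2\lfloor p/2\rfloor+1$ in the odd case and $M=2\lfloor (p+1)/2\rfloor$ in the even case. Since $M+1>p$, the half-plane $U=\{\Re r>-(M+1)/2\}$ contains $(1-p)/2$.

**Theorem.**

**(a)** *Formula (1) is well defined and holomorphic for $\Re r>(1-m)/2$. It is jointly continuous in the $a_j$, locally uniformly in $r$, for the norm $\|a\|_\sigma+\|da\|_\sigma$. The same holds for the weak $QC^\infty$ seminorms $\|\Lambda^{2k}a\Lambda^{-2k}\|+\|\Lambda^{2k}da\,\Lambda^{-2k}\|$, $k\in\mathbb Z$, whenever these are finite.*

**(b)** *The $\Phi^r_m$ are normalised and $\sigma$-invariant, and $B^\sigma\Phi^r_{m+1}+b^\sigma\Phi^r_{m-1}=0$, where $\Phi^r_{-1}=0$. In particular, $(\Phi^r_m)_{m\le M}$ is a twisted cocycle modulo functions holomorphic on $U$.*

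**(c)** *Put $\nu=\sqrt{2\pi i}$ in the odd case and $\nu=1$ in the even case. Then*
$$\sum_{m\le M}\Phi^r_m(\mathrm{Ch}_m[x,V])-\nu\,\frac{\sqrt\pi\,\Gamma(z-\frac12)}{\Gamma(z)}\operatorname{ind}x$$
*extends holomorphically to $U$. Hence*
$$\operatorname{ind}x=\frac1\nu\operatorname*{Res}_{r=(1-p)/2}\ \sum_{m\le M}\Phi^r_m(\mathrm{Ch}_m[x,V]).$$

**(d)** *The index defines a homomorphism $K_*^{\mathbb T}(\overline{\mathcal A})\to\mathbb R$.*

### 1.2 Previous proofs

The resolvent cocycle is due to Carey, Phillips, Rennie and Sukochev [CPRS], following Connes–Moscovici [CM] and Higson [H]. They proved its index formula for traces and $QC^\infty$ triples.

Rennie and Senior [RS, Propositions 3.10–3.11, Theorems 3.13–3.14] extended it to modular triples that are *weakly* $QC^\infty$. This means that the seminorms in (a) are finite and that all iterated commutators of each $a\in\mathcal A$ with $\Lambda$ are bounded. Their proof develops estimates for weak pseudodifferential operators and then follows [CPRS]. The even case is referred to Senior's thesis. Our even normalisation is that of [CPRS] and [RS, Theorem 3.16 and §4]; with it, the factor $1/\sqrt{2\pi i}$ printed in [RS, Theorem 3.14] should be omitted.

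Another route passes through a chain of transgressions to the Chern character of the Fredholm module [CGRS].

The shortest route I can assemble from the literature is a Mellin transform, as in [H], followed by the index theorem for the JLO cocycle [JLO, GS, G, CP2, La, NT]. That theorem is proved using noncommutative Hölder inequalities and entire cyclic theory. In the odd semifinite case it rests, as does [CPRS], on the Carey–Phillips integral formula for spectral flow. The proofs of that formula use one-forms on manifolds of bounded Fredholm operators [CP1, CP2], winding numbers [W], the spectral shift function [ACS], or double operator integrals [CPS].

### 1.3 What is new

The Theorem contains the cited results of [RS] and removes their smoothness hypothesis. The main contribution is the proof, in §§2–4, which makes three simplifications.

1. **One elementary estimate suffices.** In a product of heat operators, the longest one alone controls the weight (Lemma 1). This replaces both the pseudodifferential estimates and Hölder's inequality.
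2. **The spectral flow formula we need takes half a page.** We split a bounded perturbation into a perturbation in a finite-trace corner and a path of invertible operators (Lemma 3).
3. **One identity gives both parities** (Lemma 4). No transgression cochains occur. The usual lemma that $\mathrm{Ch}(u)+\mathrm{Ch}(u^*)$ is a boundary is replaced by the vanishing of the trace of one commutator.

Several ideas are borrowed. The Mellin transform comes from [CM, H], and the computation for (b) is that of [JLO, GS]. The closed one-form and the family $X+sQ$ come from [G, CP2, CPRS], and the even pairing was written as a Gaussian integral by Jaffe [J]. Reduction to a finite corner is in the spirit of [Le].

### 1.4 Background used

We use Duhamel's formula and the Dyson series for bounded perturbations, the three lines theorem, the inequality $\|AB\|_\beta\le\|A\|_\beta\|B\|$ for a trace, and the following standard facts. Operator integrals are taken weakly.

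**(W)** [T, §§VIII.1–2] If $y$ is analytic and $w\in\mathfrak m$, then $wy,yw\in\mathfrak m$ and $\phi(wy)=\phi(\sigma(y)w)$. If $h\in\mathcal M_+$ has finite weight, then $y\mapsto\phi(h^{1/2}yh^{1/2})$ is a positive functional of norm $\phi(h)$. It equals $\phi(yh)$ for analytic $y$.

**(F)** [CP1; B, §§3–4] Let $D$ have $\tau$-compact resolvent. On $D+\mathcal R_{sa}$, the map $X\mapsto F_X=X(1+X^2)^{-1/2}$ is norm continuous and constant modulo $\tau$-compacts. If $y\in\mathcal R$ has bounded commutator with $D$, then $[F_D,y]$ is $\tau$-compact. The Breuer index is stable under small and under compact perturbations. With $\Pi_X=1_{[0,\infty)}(X)$, Phillips's definition of spectral flow reads
$$\operatorname{sf}(X,Y)=\operatorname{Index}(\Pi_X\Pi_Y:\operatorname{ran}\Pi_Y\to\operatorname{ran}\Pi_X).$$
It is unitarily invariant and satisfies $\operatorname{sf}(X,Y)+\operatorname{sf}(Y,Z)=\operatorname{sf}(X,Z)$. It vanishes if the segment $[X,Y]$ consists of invertible operators.

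## 2. The cocycle

Each $da$ is analytic, with $\sigma(da)=d\sigma(a)$. Indeed, for $\xi,\eta\in\operatorname{dom}D$ the function
$$\zeta\mapsto(\sigma_\zeta(a)\xi,D\eta)-(\sigma_\zeta(a)D\xi,\eta)$$
is entire and bounded on horizontal strips. At $\zeta=t+ik$, $k\in\mathbb Z$, it equals $(\sigma_t(d\sigma^ka)\xi,\eta)$. By the three lines theorem it defines an entire family of bounded operators.

Let $\Delta^m=\{v\in[0,1]^{m+1}:\sum v_j=1\}$, with Lebesgue measure of mass $1/m!$. Throughout, $\beta$ is any number greater than $p$.

**Lemma 1.** *Let $A_0,\dots,A_m$ be analytic, $t>0$ and $v\in\Delta^m$. Then $w=A_0e^{-tv_0D^2}\cdots A_me^{-tv_mD^2}$ lies in $\mathfrak m$, and*
$$|\phi(w)|\le C_\beta\,\phi(\Lambda^{-\beta})\Big(1+\frac{m+1}t\Big)^{\beta/2}\prod_j\|A_j\|_\sigma. \tag{2}$$
*One may replace $\|A\|_\sigma$ by $\max_\pm\|\Lambda^{\pm\beta/2}A\Lambda^{\mp\beta/2}\|$. For a trace, the right side of (2) bounds $\|w\|_1$. An integral of $w$ over $(t,v)$ lies in $\mathfrak m$, and commutes with $\phi$, whenever this bound is integrable.*

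*Proof.* Some $v_j$ is at least $1/(m+1)$. Write $w=yhy'$ with $h=e^{-tv_jD^2}$. The spectral theorem gives
$$\|\Lambda^\beta h\|\le C_\beta\big(1+(m+1)/t\big)^{\beta/2},\qquad \phi(h)\le\phi(\Lambda^{-\beta})\|\Lambda^\beta h\|.$$
By (W), $w\in\mathfrak m$ and
$$|\phi(w)|=|\phi(\sigma(y')yh)|\le\|y\|_\sigma\|y'\|_\sigma\,\phi(h).$$
This proves (2). For a trace we have $\|yhy'\|_1\le\|y\|\|y'\|\phi(h)$. The variant of (2) follows from (W) and
$$w=\Lambda^{-\beta/2}\big[(\Lambda^{\beta/2}y\Lambda^{-\beta/2})(\Lambda^\beta h)(\Lambda^{-\beta/2}y'\Lambda^{\beta/2})\big]\Lambda^{-\beta/2}.$$

For the last assertion, rescale so that $\|y\|_\sigma=\|y'\|_\sigma$ and polarise:
$$w=\tfrac14\sum_{k=0}^3i^k(y'+i^ky^*)^*h(y'+i^ky^*).$$
Each of the four positive operators has weight at most $4\|y\|_\sigma\|y'\|_\sigma\phi(h)$. The weight $\phi$ is a sum of normal positive functionals, and there are only countably many because $\phi(e^{-D^2})<\infty$. So Tonelli's theorem applies. ∎

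Define
$$\langle A_0,\dots,A_m\rangle_D=\int_{\Delta^m}\phi(A_0e^{-v_0D^2}\cdots A_me^{-v_mD^2})\,dv,\qquad J_m(a_0,\dots,a_m)=\langle\gamma a_0,da_1,\dots,da_m\rangle_D.$$
Let $J^t_m$ be this JLO cochain with $\sqrt t\,D$ in place of $D$. By (2), with $C$ independent of $m$ and $t$,
$$|J^t_m(a_0,\dots,a_m)|\le C\,\frac{t^{m/2}}{m!}\Big(1+\frac{m+1}t\Big)^{\beta/2}\|a_0\|_\sigma\prod_{j\ge1}\|da_j\|_\sigma. \tag{3}$$

**Proof of (a).** Take $A_0=\gamma a_0$ and $A_j=da_j$ in Lemma 1. The Laplace formulas
$$R=-\int_0^\infty e^{t(\lambda-1-s^2-D^2)}dt,\qquad \frac1{2\pi i}\int_\ell\lambda^{-z}e^{t\lambda}d\lambda=-\frac{t^{z-1}}{\Gamma(z)}$$
give, for $\Re z>1$,
$$\frac1{2\pi i}\int_\ell\lambda^{-z}A_0R\cdots A_mR\,d\lambda=\frac{(-1)^m}{\Gamma(z)}\int_0^\infty t^{z+m-1}e^{-t(1+s^2)}\int_{\Delta^m}w\,dv\,dt.$$
Both sides are norm holomorphic for $\Re z>-m$, so they agree there.

Now let $\Re r>(1-m)/2$ and take $\beta$ close to $p$. Lemma 1 allows us to apply $\phi$ under the integrals and then to integrate in $s$. Since $\int_0^\infty s^me^{-ts^2}ds=\frac12\Gamma(\frac{m+1}2)t^{-(m+1)/2}$, we obtain
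$$\Phi^r_m=\frac{\kappa}{\Gamma(z)}\int_0^\infty t^{z-3/2}e^{-t}J^t_m\,dt. \tag{4}$$
By (3) the convergence is absolute and locally uniform in $r$. This gives holomorphy and the first continuity statement.

For the second, use the variant of (2). If $4k\ge\beta$, the three lines theorem bounds $\|\Lambda^{\pm\beta/2}A\Lambda^{\mp\beta/2}\|$ by $\max_\pm\|\Lambda^{\pm2k}A\Lambda^{\mp2k}\|$. ∎

**Proof of (b).** By (4) and rescaling, it suffices to treat $J$. It is normalised because $d1=0$. By (W),
$$\langle A_0,\dots,A_m\rangle=\langle\sigma A_m,A_0,\dots,A_{m-1}\rangle,$$
and a full rotation gives $\sigma$-invariance.

Now let $m$ have the parity opposite to that of the triple, so that $\gamma D=(-1)^mD\gamma$. Rotating each term of $B^\sigma J_{m+1}$ gives
$$B^\sigma J_{m+1}(a_0,\dots,a_m)=\sum_{k=0}^m\langle\gamma\,da_0,\dots,da_k,1,da_{k+1},\dots,da_m\rangle=\langle\gamma\,da_0,\dots,da_m\rangle. \tag{5}$$
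The last equality holds because inserting $1$ after the $k$th entry multiplies the integrand by $v_k$.

Put $e_j=e^{-v_jD^2}$ and $w=a_0e_0\,da_1e_1\cdots da_me_m$. Let $w_j$ be $w$ with $e_j$ replaced by $De_j$. The proof of Lemma 1 applies to $w_j$, at the cost of the integrable factor $\|De_j^{1/2}\|\le v_j^{-1/2}$. Telescoping gives
$$Dw-(-1)^mwD=da_0e_0\cdots da_me_m+\sum_{j=1}^m(-1)^{j-1}(w_{j-1}+w_j).$$
Apply $\phi(\gamma\,\cdot)$ and integrate over $\Delta^m$. The left side gives zero: by (W), we may move $e_m^{1/2}D$ from the right end of $\gamma wD$ to the left end, and then move $e_m^{1/2}$ back. The first term on the right gives (5).

In $w_{j-1}+w_j$, the factor $e_{j-1}da_je_j$ of $w$ is replaced by
$$D^2e_{j-1}a_je_j-e_{j-1}a_jD^2e_j=(\partial_{v_j}-\partial_{v_{j-1}})(e_{j-1}a_je_j).$$
Its integral along $v_{j-1}+v_j=c$ is $a_je^{-cD^2}-e^{-cD^2}a_j$. Neighbouring boundary terms combine by $a_jda_{j+1}+da_j\,a_{j+1}=d(a_ja_{j+1})$. In the last one, (W) moves $a_m$ to the front as $\sigma(a_m)$. Hence the sum over $j$ gives $b^\sigma J_{m-1}(a_0,\dots,a_m)$, which proves the cocycle identity.

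Finally, $b^\sigma\Phi^r_M=-B^\sigma\Phi^r_{M+2}$ extends holomorphically to $U$ by (a). ∎

## 3. A closed one-form and spectral flow

In §§3–4 we work with the trace $\tau$ on $\mathcal R$, and form all brackets with $\tau$. For $X=D+S$ in the affine space $\mathcal X=D+\mathcal R_{sa}$, we have $(X+i)^{-1}=(D+i)^{-1}(1-S(X+i)^{-1})$. Therefore
$$\tau\big((1+X^2)^{-\beta/2}\big)\le(1+\|S\|)^\beta\,\tau(\Lambda^{-\beta}). \tag{6}$$
Write $\partial_S$ for the derivative on $\mathcal X$ in the direction $S\in\mathcal R_{sa}$.

**Lemma 2.** *Let $g(\lambda)$ be a polynomial times $e^{-c\lambda^2}$, with $c>0$. Then $X\mapsto g(X)$ is $C^1$ in trace norm, and*
$$\partial_S\,\tau(Tg(X))=\partial_T\,\tau(Sg(X)).$$

*Proof.* Write $g(\lambda)=\int\hat g(y)e^{iy\lambda}dy$. Duhamel's formula shows that $g(X)$ is $C^1$ in operator norm, with
$$\partial_Sg(X)=\int iy\,\hat g(y)\int_0^1e^{ivyX}Se^{i(1-v)yX}\,dv\,dy.$$
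Factor $g=g_1g_2$, with both factors of the same type as $g$. By (6), the $g_j(X)$ are locally bounded in trace norm. The identity
$$g(Y)-g(X)=\big(g_1(Y)-g_1(X)\big)g_2(Y)+g_1(X)\big(g_2(Y)-g_2(X)\big)$$
shows first that every function of this type is continuous in trace norm, and then that it is $C^1$ in trace norm.

Cyclicity of $\tau$ and the substitution $v\mapsto1-v$ give
$$\tau\big(T(\partial_Sg_1)g_2\big)=\tau\big(Sg_2\,\partial_Tg_1\big),\qquad \tau\big(Tg_1\,\partial_Sg_2\big)=\tau\big(S(\partial_Tg_2)g_1\big).$$
Add these and use $g_1g_2=g_2g_1$. ∎

Taking $T=1$ gives the chain rule $\partial_S\tau(g(X))=\tau(Sg'(X))$. Taking $g(\lambda)=e^{-\lambda^2}$ shows that the one-form $S\mapsto\tau(Se^{-X^2})$ is closed. Its integral along a segment,
$$\Theta(X,Y)=\int_0^1\tau\big((Y-X)e^{-(X+v(Y-X))^2}\big)\,dv,$$
is therefore additive: $\Theta(X,Y)+\Theta(Y,Z)=\Theta(X,Z)$.

The next lemma is the formula of Getzler and Carey–Phillips.

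**Lemma 3.** *If a unitary $u\in\mathcal R$ has bounded commutator with $D$, then*
$$\Theta(D,u^*Du)=\sqrt\pi\,\operatorname{sf}(D,u^*Du).$$

*Proof.* Both $\Theta$ and $\operatorname{sf}$ are additive and unitarily invariant. So neither side changes if $D$ is replaced by another point of $\mathcal X$. Replacing it by $D+\Pi_D-\frac12$, we may assume that $D$ is invertible. Then $Y=u^*Du=D+S$ is invertible too.

*Scaling.* Let $c>0$ and $g(\lambda)=\lambda e^{-c^2\lambda^2}$. Since $\partial_c(ce^{-c^2\lambda^2})=g'(\lambda)$, the chain rule gives
$$\partial_c\Theta(cD,cY)=\int_0^1\tau\big(Sg'(D+vS)\big)dv=\tau(g(Y))-\tau(g(D))=0.$$

*Splitting.* The projection $E=1_{[-L,L]}(D)$ has finite trace. Put
$$Z=D+ESE,\qquad W=Y-Z=E^\perp S+ESE^\perp.$$
Since $\|E^\perp Y^{-1}\|\le\|DY^{-1}\|/L$, we have $\|Y^{-1}WY^{-1}\|=O(1/L)$. Also $\|W\|\le2\|S\|$. Fix $L$ so large that $\|(WY^{-1})^2\|<1$. Then $Y-vW=(1-vWY^{-1})Y$ is invertible for $0\le v\le1$. Hence $X^2\ge\delta$ on the segment $[Z,Y]$ for some $\delta>0$, and $\operatorname{sf}(Z,Y)=0$.

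*The limit.* We let $c\to\infty$ in $\Theta(D,Y)=\Theta(cD,cZ)+\Theta(cZ,cY)$. For the second term,
$$|\Theta(cZ,cY)|\le c\,e^{-(c^2-1)\delta}\,\|W\|\max_{X\in[Z,Y]}\tau(e^{-X^2})\longrightarrow0.$$
The operators $D$ and $Z$ commute with $E$ and agree on $E^\perp$. In the corner $E\mathcal RE$ they are bounded and invertible, and the trace is finite. Let $f(\lambda)=\int_{-\infty}^\lambda e^{-y^2}dy$. Differentiating its power series under the trace gives
$$\Theta(cD,cZ)=\tau\big(Ef(cZ)-Ef(cD)\big)\longrightarrow\sqrt\pi\,\big(\tau(E\Pi_Z)-\tau(E\Pi_D)\big).$$
The index of an operator between two finite-trace projections is the difference of their traces. So this limit is $\sqrt\pi\operatorname{sf}(D,Z)=\sqrt\pi\operatorname{sf}(D,Y)$. ∎

## 4. The index formula

**Lemma 4.** *Let $X,Y\in\mathcal X$, and let $Q\in\mathcal R$ be a self-adjoint unitary with $QYQ=-Y$. Then $K=XQ+QX$ is bounded, and*
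$$\sum_{m\ge0}(-1)^m\,\Gamma\big(\tfrac{m+1}2\big)\,\langle Q,\underbrace{K,\dots,K}_m\rangle_X=2\,\Theta(X,Y)+\sqrt\pi\,\tau(Qe^{-Y^2}). \tag{7}$$

*Proof.* The operator $K$ is the anticommutator of $Q$ with the bounded operator $X-Y$. We have $(X+sQ)^2=X^2+sK+s^2$ as closed forms on $\operatorname{dom}X$, hence as self-adjoint operators. The Dyson series gives
$$e^{-(X+sQ)^2}=e^{-s^2}\sum_m(-s)^m\int_{\Delta^m}e^{-v_0X^2}K\cdots Ke^{-v_mX^2}dv. \tag{8}$$
By Lemma 1, for $s\ge0$ the sum of the trace norms of the terms is at most
$$Ce^{-s^2}\sum_m(m+2)^{\beta/2}\frac{(s\|K\|)^m}{m!}\le C'e^{-s^2+2s\|K\|}.$$
By (6), this bound is uniform as $X$ moves along $[X,Y]$.

Additivity of $\Theta$ gives
$$\Theta(X,X+sQ)+\Theta(X+sQ,Y+sQ)=\Theta(X,Y)+\Theta(Y,Y+sQ).$$
Let $s\to\infty$. By termwise integration of (8), the first term tends to half the left side of (7). The second tends to zero by the bound just obtained. The last tends to $\frac{\sqrt\pi}2\tau(Qe^{-Y^2})$, because $(Y+sQ)^2=Y^2+s^2$. ∎

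**Proof of (c).** By matrix multiplication, $J^t_m(\mathrm{Ch}_m[x,V])$ formed with $\phi$ equals $J^t_m(\mathrm{Ch}_m(x))$ formed with $\tau$. We claim that for every $t>0$,
$$\sum_mJ^t_m(\mathrm{Ch}_m(x))=I:=\begin{cases}\operatorname{ind}P&\text{in the even case,}\\ \sqrt\pi\operatorname{ind}u&\text{in the odd case.}\end{cases} \tag{9}$$
Scaling $D$ does not change the index, so we may take $t=1$.

*Even case.* Apply Lemma 4 to
$$X=D,\qquad Y=PDP+P^\perp DP^\perp=D+(2P-1)dP,\qquad Q=\gamma(2P-1).$$
Then $K=-2\gamma\,dP$. Odd operators have trace zero, so $\Theta(X,Y)$ and the terms with $m$ odd vanish. Since $4^k\Gamma(k+\frac12)=\sqrt\pi\,(2k)!/k!$, identity (7) becomes
$$\sum_{k\ge0}(-1)^k\tfrac{(2k)!}{k!}\,J_{2k}(P-\tfrac12,P,\dots,P)=\tau\big(\gamma(P-\tfrac12)e^{-Y^2}\big).$$
With $Q=\gamma$ instead, we have $K=0$, and (7) reads $\tau(\gamma e^{-D^2})=\tau(\gamma e^{-Y^2})$. Adding half of this equality gives
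$$\sum_mJ_m(\mathrm{Ch}_m(P))=\tau(\gamma Pe^{-Y^2}).$$
On the range of $P$ we have $Y=PDP$. Off its kernel, $\operatorname{sign}Y$ is a unitary that anticommutes with $\gamma$ and commutes with $Pe^{-Y^2}$. So only the kernel contributes to the trace, and it contributes $\operatorname{ind}P$.

*Odd case.* Apply Lemma 4 in $M_2(\mathcal R)$ to
$$X=\begin{pmatrix}D&0\\0&-D\end{pmatrix},\quad Y=\begin{pmatrix}u^*Du&0\\0&-D\end{pmatrix},\quad Q=\begin{pmatrix}0&u^*\\u&0\end{pmatrix},\quad K=\begin{pmatrix}0&d(u^*)\\-du&0\end{pmatrix}.$$
Off-diagonal matrices have trace zero, so $\tau(Qe^{-Y^2})$ and the terms with $m$ even vanish.

Let $\epsilon=\operatorname{diag}(1,-1)$ and $Z=X+sQ$. By cyclicity,
$$2s\,\tau(\epsilon Qe^{-Z^2})=\tau\big(e^{-Z^2/2}[\epsilon,Z]e^{-Z^2/2}\big)=0.$$
Comparing powers of $s$ in (8) gives $\langle\epsilon Q,K,\dots,K\rangle=0$ in every degree. Thus the two diagonal entries contribute equally to $\langle Q,K,\dots,K\rangle$. For $m=2k+1$, doubling the upper entry gives
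$$\langle Q,K,\dots,K\rangle=2(-1)^{k+1}J_m(u^*,u,\dots,u^*,u).$$
So (7) reads $\sum_mJ_m(\mathrm{Ch}_m(u))=\Theta(D,u^*Du)$, and Lemma 3 completes the proof of (9).

*The residue.* The coefficient of $\mathrm{Ch}_m$, divided by $m!$, has modulus at most $1/\lfloor m/2\rfloor!$. Summing (3) over $m\ge M+2$ and using (9), we get
$$\sum_{m\le M}J^t_m(\mathrm{Ch}_m(x))=I+O\big(t^{(M+2-\beta)/2}\big)\qquad(0<t\le1).$$
By (3), the left side grows at most polynomially as $t\to\infty$. Insert this in (4). The constant $I$ contributes $\kappa I\,\Gamma(z-\frac12)/\Gamma(z)$. Since $\beta>p$ is arbitrary, the remainder contributes a function holomorphic on $U$. In both parities $\kappa I=\nu\sqrt\pi\operatorname{ind}x$. ∎

**Proof of (d).** By (F), $\operatorname{ind}u$ is the Breuer index of $\Pi_Du^*\Pi_D$. With $Y$ as in the even case, $\operatorname{ind}P$ is the index of $P(F_Y)_+P$, hence of $P(F_D)_+P$.

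Averaging over the circle shows that every invariant element of $M_n(\overline{\mathcal A})$ is a norm limit of elements of $\mathcal R$ having bounded commutator with $D$. It therefore commutes with $F_D$ modulo compacts. So these Breuer indices are defined for all invariant unitaries and projections over $\overline{\mathcal A}$. They are additive under direct sums. By stability of the index, they are invariant under norm homotopy and under equivariant equivalence, where two representations $V,V'$ are compared inside $V\oplus V'$. ∎

This completes the proof of the Theorem.

## 5. Application: the Podleś sphere

Formula (4) also gives a quick derivation of the application in [RS, §4], whose conventions we follow. Here $0<q<1$, $p=M=2$, and $\phi$ is the trace with density $\Delta_R^{-1}$, where $\Delta_Rt^l_{ij}=q^{2i}t^l_{ij}$. The operator $D=\left(\begin{smallmatrix}0&\partial_e\\\partial_f&0\end{smallmatrix}\right)$ is invertible, and
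$$a_0\,da_1\,da_2=\operatorname{diag}(a_0\,\partial_ea_1\,\partial_fa_2,\ a_0\,\partial_fa_1\,\partial_ea_2).$$
Let $\varepsilon$ be the counit, $\theta=\operatorname{diag}(q^2,q^{-2})$ and $\rho=(q^{-1}-q)/(2\ln q^{-1})$. Like [RS], we use two published facts about this example.

- [NT, Corollary 3.3] The operator $(D^2da-da\,\theta D^2)|D|^{-1}$ is bounded.
- [KW, Proposition 1] The function $\phi(\frac{1\pm\gamma}2a|D|^{-2z-1})$ continues meromorphically near $z=\frac12$. It has at most a simple pole there, with residue $\rho\,\varepsilon(a)$.

The first fact, Duhamel's formula and $\theta\,da=da\,\theta^{-1}$ give
$$e^{-yD^2}da=da\,e^{-y\theta D^2}+O(\sqrt y),\qquad e^{-y\theta D^2}da=da\,e^{-yD^2}+O(\sqrt y).$$
These estimates hold in $\|\cdot\|_\sigma$, since they also apply to $\sigma^{\pm1}a$.

Split each heat factor in $J_2^t$ into two halves, and move the halves to the right one at a time. Each error term retains a heat factor of length at least $q^2t/6$. So the proof of Lemma 1, with $\beta=\frac52$, gives
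$$J^t_2(a_0,a_1,a_2)=t\int_0^1(1-v)\,\phi\big(\gamma a_0\,da_1\,da_2\,e^{-t(1-v+v\theta)D^2}\big)dv+O(t^{1/4})\qquad(t\to0).$$
The main term is $O(t^{-1/4})$ at zero and decays exponentially at infinity. Thus neither the error nor the factor $e^{-t}$ affects the residue of (4). Integrating in $t$ and using the second fact yields
$$\phi_2(a_0,a_1,a_2):=\operatorname*{Res}_{r=-1/2}\Phi^r_2(a_0,a_1,a_2)=\rho\Big(C(q^2)\,\varepsilon(a_0\,\partial_ea_1\,\partial_fa_2)-C(q^{-2})\,\varepsilon(a_0\,\partial_fa_1\,\partial_ea_2)\Big),$$
where
$$C(y)=\int_0^1\frac{(1-v)\,dv}{1-v+vy}=\frac{y\ln y-y+1}{(y-1)^2}.$$
This is the local formula [RS, (4.6)].

Now let $0\ne n\in\frac12\mathbb Z$ and $l=|n|$. Take $P_{jk}=t^l_{jn}(t^l_{kn})^*$ for $-l\le j,k\le l$, with $G(e_{jj})=q^{2(j-l)}$ on the matrix units. By the orthogonality relations, $\mathrm{Ch}_0[P,V]$ is a scalar. It contributes nothing, because $\phi(\gamma e^{-tD^2})=0$. For the same reason the index is $0$ when $n=0$.

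Write $[k]=(q^{-k}-q^k)/(q^{-1}-q)$. We have $\varepsilon(P)=e_{nn}$ and $\varepsilon(\partial_fP)=-q^{-1}\varepsilon(\partial_eP)^{\mathsf T}$. The twisted Leibniz rule for $\partial_e$ gives
$$\varepsilon(\partial_eP)=\begin{cases}-q^{1-l}[2l]^{1/2}\,e_{l,l-1}&n>0,\\ q^{l}[2l]^{1/2}\,e_{1-l,-l}&n<0.\end{cases}$$
Since $qC(q^2)+q^{-1}C(q^{-2})=1/\rho$, the Theorem yields
$$\operatorname{ind}P=\phi_2(\mathrm{Ch}_2[P,V])=\operatorname{sgn}(n)\,q^{-2l}[2l]\,\rho\,\big(qC(q^2)+q^{-1}C(q^{-2})\big)=q^{-2|n|}[2n].$$
This tends to $2n$ as $q\to1$, and we recover [RS, Theorem 4.8].
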